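\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\title{A short proof of Dirac's theorem for random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus proved that, if $d$ is large in terms of $\eps>0$, then a.a.s.\ all spanning subgraphs of the random regular graph $G_{n,d}$ with minimum degree at least $(1/2+\eps)d$ are Hamiltonian.
We give a short, self-contained proof, which needs one switching and no probabilistic tool beyond Markov's inequality.

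The main step is deterministic: a greedy procedure places each non-Hamiltonian expander inside a `container' in which linearly many vertices have degree at most about $n/2$.
The same proof gives the theorem of Lee and Sudakov for $G_{n,p}$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{Hamilton cycle} is a cycle through every vertex of a graph, and a graph which has one is \emph{Hamiltonian}.
Dirac~\cite{Dirac} showed that minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\geq3$ vertices.
The usual proof applies the pigeonhole principle to the neighbourhoods of the two endpoints of a longest path.
In this paper we transfer that argument, quite directly, to sparse random graphs.

\subsection{Hamilton cycles in random graphs}

P\'osa~\cite{Posa} introduced path rotations in order to show that the binomial random graph $G_{n,p}$ is a.a.s.\ Hamiltonian once $pn$ exceeds a large multiple of $\log n$.
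For the uniformly random $d$-regular graph $G_{n,d}$ no logarithm is needed.
Robinson and Wormald~\cite{RW} established Hamiltonicity for each fixed $d\geq3$.
Growing degrees were treated by Cooper, Frieze and Reed~\cite{CFR} and by Krivelevich, Sudakov, Vu and Wormald~\cite{KSVW}.

\subsection{Local resilience}

A graph $G$ is \emph{$r$-resilient} with respect to Hamiltonicity if $G\setminus H$ is Hamiltonian for every $H\subseteq G$ with $\Delta(H)\leq r$.
Answering a question of Sudakov and Vu~\cite{SV}, Lee and Sudakov~\cite{LS} proved that $G_{n,p}$ is a.a.s.\ $(1/2-\eps)pn$-resilient when $pn/\log n$ is large in terms of $\eps$.
Montgomery~\cite{Mont} and Nenadov, Steger and Truji\'c~\cite{NST} obtained versions for the random graph process.

For $G_{n,d}$ with $d$ a large constant, Ben-Shimon, Krivelevich and Sudakov~\cite{BKS} proved resilience $(1/6-\eps)d$ and conjectured that $1/6$ can be replaced by $1/2$.
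Their conjecture was settled by the following result, in which the constant $1/2$ is optimal.

\begin{theorem}[Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus~\cite{CEGKO}]\label{thm:main}
Given $\eps>0$, there is a $D$ with the following property.
If $D<d\leq\log^2n$, then a.a.s.\ $G_{n,d}$ is $(1/2-\eps)d$-resilient with respect to Hamiltonicity.
\end{theorem}

The proof in~\cite{CEGKO} develops Montgomery's method in the configuration model.
Another proof comes from the work of Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov~\cite{DKLMPS}, who obtained the same conclusion for all $(n,d,\lambda)$-graphs with $d/\lambda$ large.
That stronger result relies on the sparse regularity lemma and on a bipartite version of the theorem that expanders are Hamiltonian~\cite{DMMPS}.
M\"uyesser~\cite{Muy} recently gave a short proof of Hamiltonicity for regular graphs with a mild spectral gap, but it requires degree at least of order $\log^3n$.

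\subsection{New results}

Our contribution is a short proof of Theorem~\ref{thm:main}.
It uses only one property of $G_{n,d}$, namely an upper bound on the probability of containing a given graph.
We therefore prove the following statement.

\begin{theorem}\label{thm:general}
There is an absolute constant $L$ such that the following holds for every fixed $0<\eps\leq1/2$.
Let $p=p(n)$ satisfy $pn\geq L\eps^{-3}\log(1/\eps)$, and let $G$ be a random graph on $[n]$ such that
\begin{equation}\label{eq:spread}
\mathbb{P}[J\subseteq G]\leq p^{e(J)}\quad\text{for every graph $J$ on $[n]$ with $e(J)\leq\eps pn^2$.}
\end{equation}
Then, a.a.s.\ every spanning subgraph $G'\subseteq G$ with $\delta(G')\geq(1/2+\eps)pn$ is Hamiltonian.
\end{theorem}

For $\eps\leq1/4$, this yields Theorem~\ref{thm:main} with $D=O(\eps^{-3}\log(1/\eps))$, and in the whole range $D<d\leq\eps n/12$.
Since $G_{n,p}$ trivially satisfies \eqref{eq:spread}, it also yields the theorem of Lee and Sudakov.
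It does not recover the result of~\cite{DKLMPS} on pseudorandom graphs.

\subsection{Organisation of the paper}

Section~\ref{sec:outline} describes the argument and the origin of its ingredients.
Section~\ref{sec:prelim} contains notation and proofs of two standard lemmas.
We find a sparse expander in Section~\ref{sec:expander}.
In Section~\ref{sec:containers} we construct the containers and deduce both theorems.

\section{Outline of the proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:outline}

Suppose that $G'\subseteq G_{n,d}$ has minimum degree at least $(1/2+\eps)d$ and is not Hamiltonian.
Let $R\subseteq G'$ be the union of a sparse expander, a longest path of $G'$ and a spanning tree of each component of $G'$.
Call a pair of vertices a booster if adding it to $R$ creates a longer path or a Hamilton cycle, or joins two components.
No edge of $G'$ is a booster.
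As long as some edge of $G'$ would create more than $\gamma n$ new boosters, where $\gamma$ is a small constant, we add it to $R$.
This stops after $O(n)$ steps.
Now $G'$ lies in the graph $C(R)$ of all pairs which are not boosters and would create at most $\gamma n$ new ones.
This graph is determined by $R$ alone.

Dirac's pigeonhole argument, applied to $C(R)$, shows that linearly many vertices have degree at most $(1+\eps)n/2$ in $C(R)$.
So $G_{n,d}$ contains more edges of $C(R)$ at these vertices than it should.
This has probability $\ee^{-\Omega(dn)}$, whereas the union bound over $R$ costs only $\ee^{O(n\log d)}$.

Several ingredients are borrowed.
The union bound over sparse subgraphs comes from~\cite{BKS,LS}, and a longest path of the whole graph is used in the same way in~\cite{LS}.
Choosing a few random edges at each vertex is a standard way to obtain a sparse expander (see e.g.~\cite{Kri}).
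The pairs of edges which close a cycle in Lemma~\ref{lem:low} are Montgomery's booster pairs~\cite{Mont}, which are also central to~\cite{CEGKO}.
Building a small subgraph greedily so that it determines a container is the idea behind the method of Kleitman and Winston~\cite{KW} (see also~\cite{BMS,ST}).

The new point is to apply this last idea to boosters.
In~\cite{Mont,CEGKO}, each edge of a booster pair is found by its own union bound, with a random sparsification in between, and this is repeated up to $n$ times.
We replace all this by two deterministic lemmas and one union bound.
Moreover, \eqref{eq:spread} places no restriction on the degrees of $J$, so we never need to control $\Delta(R)$.
The local lemma, the martingale estimates and the analysis of the configuration model in~\cite{CEGKO} are then no longer needed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

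We fix $\alpha\coloneqq10^{-9}$ and assume throughout that $n$ is large (and that $dn$ is even when we consider $G_{n,d}$).
An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.
Logarithms are natural.
All graphs are simple and, apart from paths, cycles and trees, have vertex set $[n]=\{1,\ldots,n\}$.
Containment refers to labelled graphs.
We write $e(R)$, $\delta(R)$ and $\Delta(R)$ for the number of edges, the minimum degree and the maximum degree of $R$.
For a pair $e$ of distinct vertices, $R+e$ is the graph with edge set $E(R)\cup\{e\}$.
The set $N_R[S]$ consists of $S$ and all neighbours in $R$ of vertices in $S$, and $N_R[v]\coloneqq N_R[\{v\}]$.

\subsection{P\'osa rotations}

\begin{definition}
A graph $R$ is an \emph{expander} if $|N_R[S]|>3|S|$ for every $S\subseteq[n]$ with $1\leq|S|\leq\alpha n$.
\end{definition}

Expanders need not be connected, and they remain expanders when edges are added.

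\begin{lemma}[P\'osa~\cite{Posa}]\label{lem:posa}
Let $v$ be an endpoint of a longest path $P$ in an expander $R$.
Then, there are more than $\alpha n$ vertices $u$ such that some longest path in $R$ has endpoints $v$ and $u$.
\end{lemma}

\begin{proof}
A \emph{rotation} turns a path $x_1\ldots x_k$ with $x_1=v$ and $x_ix_k\in E(R)$ into the path $x_1\ldots x_ix_kx_{k-1}\ldots x_{i+1}$.
Consider all paths obtained from $P$ by zero or more rotations.
Let $S$ be the set of their last vertices and let $T\coloneqq N_P[S]$, so that $|T|\leq3|S|$.
A rotation changes the neighbours along the path only of $x_k\in S$, of $x_{i+1}\in S$, and of $x_i$, which was next to $x_{i+1}$.
By induction, each vertex of $V(P)\setminus T$ therefore has the same neighbours on all these paths, and none of these neighbours is in $S$.

Now let $x_1\ldots x_k$ be one of these paths and let $yx_k\in E(R)$.
As the path is longest, $y=x_i$ for some $i<k$.
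Then $x_{i+1}\in S$, and so $y\in T$.
Hence $N_R[S]\subseteq T$, which forces $|S|>\alpha n$.
\end{proof}

\subsection{Switchings}

The next lemma is all that we need to know about $G_{n,d}$.
Estimates of this type, and the method of proof, are due to McKay (see the survey~\cite{McKay}).

\begin{lemma}\label{lem:switch}
Let $0<\eps<1$, let $1\leq d\leq\eps n/12$ and let $p\coloneqq d/((1-\eps)n)$.
Then, $\mathbb{P}[J\subseteq G_{n,d}]\leq p^{e(J)}$ for every graph $J$ with $e(J)\leq\eps dn/3$.
\end{lemma}

\begin{proof}
Let $\mathcal{G}(J)$ be the set of $d$-regular graphs containing $J$.
By induction on $e(J)$, it suffices to show that $|\mathcal{G}(J)|\leq p|\mathcal{G}(J-uv)|$ for an edge $uv\in E(J)$.

Given $G\in\mathcal{G}(J)$, choose an ordered pair $(x,y)$ with $xy\in E(G)\setminus E(J)$, $x\notin N_G[u]$ and $y\notin N_G[v]$.
The number of choices is at least
\[dn-2e(J)-2d(d+1)\geq(1-\eps)dn.\]
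The vertices $u,v,x,y$ are distinct, and replacing $uv$ and $xy$ by $ux$ and $vy$ gives a graph $G^*\in\mathcal{G}(J-uv)$.
Each $G^*$ arises in at most $d^2$ ways, since $x$ and $y$ are neighbours in $G^*$ of $u$ and $v$, respectively.
Thus $(1-\eps)dn|\mathcal{G}(J)|\leq d^2|\mathcal{G}(J-uv)|$, as required.
\end{proof}

\section{Finding a sparse expander}\label{sec:expander}

\begin{lemma}\label{lem:expander}
Let $pn\geq16$, and let $G$ be a random graph such that $\mathbb{P}[J\subseteq G]\leq p^{e(J)}$ whenever $e(J)\leq n$.
Then, a.a.s.\ every $G'\subseteq G$ with $\delta(G')\geq pn/2$ contains an expander with at most $8n$ edges.
\end{lemma}

\begin{proof}
Call a graph $J$ \emph{dense} if, for some integer $1\leq s\leq\alpha n$, it has exactly $4s$ edges and they all lie within a set of $3s$ vertices.
Let $q\coloneqq32/(pn)$, and let $X$ be the sum of $q^{e(J)}$ over all dense $J\subseteq G$.
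Using $\binom{a}{b}\leq(\ee a/b)^b$ and $36\ee<100$, we obtain
\[
\mathbb{E}[X]\leq\sum_{1\leq s\leq\alpha n}\binom{n}{3s}\binom{\binom{3s}{2}}{4s}\Big(\frac{32}{n}\Big)^{4s}
\leq\sum_{1\leq s\leq\alpha n}\Big(\frac ns\Big)^{3s}\Big(\frac{36\ee s}{n}\Big)^{4s}
\leq\sum_{1\leq s\leq\alpha n}\Big(\frac{10^8s}{n}\Big)^{s}.
\]
The last sum is at most $(10^8/n)\sum_{s\geq1}s10^{1-s}=O(1/n)$, so a.a.s.\ $X<1$.

Fix $G$ with $X<1$, and any $G'\subseteq G$ with $\delta(G')\geq pn/2$.
Let each vertex independently select a uniformly random set of $8$ of its edges in $G'$, and let $R$ be the graph of selected edges.
A vertex selects $j$ given edges with probability at most $(16/(pn))^j=(q/2)^j$.
Summing over the $2^{e(J)}$ ways to assign each edge of $J$ to an endpoint which selects it, we get $\mathbb{P}[J\subseteq R]\leq q^{e(J)}$ for all $J\subseteq G$.
So the expected number of dense subgraphs of $R$ is at most $X<1$, and we may fix an outcome $R$ with none.

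Clearly $e(R)\leq8n$.
Let $1\leq|S|\leq\alpha n$.
As $\delta(R)\geq8$, at least $4|S|$ edges of $R$ meet $S$, and they all lie within $N_R[S]$.
Since $R$ has no dense subgraph, $|N_R[S]|>3|S|$.
\end{proof}

\section{Boosters and containers}\label{sec:containers}

In the following definition and the two lemmas after it, we fix $0<\eps\leq1/2$ and let $\gamma\coloneqq\alpha\eps/4$.

\begin{definition}\label{def:container}
A pair $e$ of distinct vertices is a \emph{booster} for a graph $R$ if $R+e$ is Hamiltonian, or has a longer path than $R$, or has fewer components than $R$.
Let $B(R)$ be the set of boosters for $R$.
The \emph{container} $C(R)$ is the graph whose edges are the pairs $e$ such that
\[e\notin B(R)\qquad\text{and}\qquad|B(R+e)\setminus B(R)|\leq\gamma n.\]
\end{definition}

Adding a pair which is not a booster changes neither the length of a longest path nor the number of components.
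Therefore,
\begin{equation}\label{eq:monotone}
B(R)\subseteq B(R+e)\quad\text{whenever }e\notin B(R).
\end{equation}

We first show that every non-Hamiltonian graph lies in the container of a sparse subgraph.

\begin{lemma}\label{lem:greedy}
Let $G'$ be a non-Hamiltonian graph and let $R_0\subseteq G'$.
Then, there is a graph $R$ with $R_0\subseteq R\subseteq G'\subseteq C(R)$ and $e(R)\leq e(R_0)+(2+1/\gamma)n$.
\end{lemma}

\begin{proof}
Initially, let $R$ be the union of $R_0$, a longest path of $G'$ and a spanning tree of each component of $G'$.
Then no edge of $G'$ is a booster for $R$, and this remains true when further edges of $G'$ are added to $R$.
While $G'$ has an edge $e$ outside $C(R)$, replace $R$ by $R+e$.
By Definition~\ref{def:container} and \eqref{eq:monotone}, each step increases $|B(R)|$ by more than $\gamma n$.
Since $|B(R)|\leq n^2$, the process stops after at most $n/\gamma$ steps.
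\end{proof}

Next, we apply Dirac's argument to the container.

\begin{lemma}\label{lem:low}
If $R$ is an expander, then at least $\alpha n/2$ vertices have degree at most $(1+\eps)n/2$ in $C(R)$.
\end{lemma}

\begin{proof}
Let $C\coloneqq C(R)$.
Call a vertex \emph{low} if its degree in $C$ is at most $(1+\eps)n/2$, and \emph{high} otherwise.
If $R$ is disconnected, then the vertex set $S$ of a smallest component satisfies $\alpha n<|S|\leq n/2$.
Every pair leaving $S$ is a booster, so all vertices of $S$ are low.
We may thus assume that $R$ is connected.

By Lemma~\ref{lem:posa}, more than $\alpha n$ vertices are endpoints of longest paths in $R$.
So we may assume that one of them, say $a$, is high.
Let $W$ be the set of high vertices $v$ such that some longest path in $R$ has endpoints $v$ and $a$.
By Lemma~\ref{lem:posa} applied to $a$, it suffices to show that $|W|\leq\alpha n/2$.

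Let $v\in W$, and let $x_1\ldots x_k$ be a longest path in $R$ with $x_1=v$ and $x_k=a$.
No edge of $C$ is a booster, so all neighbours of $v$ and of $a$ in $C$ lie on this path.
Hence each of the sets
\[\{i\in[k-1]:ax_i\in E(C)\}\qquad\text{and}\qquad\{i\in[k-1]:vx_{i+1}\in E(C)\}\]
has more than $(1+\eps)n/2$ elements, and more than $\eps n$ indices $i$ lie in both.
For each such $i$, the graph $R+ax_i+vx_{i+1}$ contains the cycle $x_1\ldots x_ix_kx_{k-1}\ldots x_{i+1}x_1$.
As $R$ is connected, this graph is Hamiltonian or has a path on $k+1$ vertices.
The graph $R+ax_i$ has no path on $k+1$ vertices, since $ax_i\notin B(R)$.
As also $vx_{i+1}\notin B(R)$, we conclude that
\[vx_{i+1}\in B(R+ax_i)\setminus B(R).\]

Now count the pairs $(e,f)$ where $e$ is an edge of $C$ at $a$ and $f\in B(R+e)\setminus B(R)$.
By the definition of $C$, there are at most $\gamma n^2$ of them.
For each $v\in W$ we have found more than $\eps n$ of them with $v\in f$, and each $f$ has two vertices.
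Thus $\eps n|W|\leq2\gamma n^2$, that is, $|W|\leq\alpha n/2$.
\end{proof}

It remains to take a union bound over $R$.
We obtain the required tail estimate from a high factorial moment, a standard device (see e.g.~\cite{SSS}).

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\gamma\coloneqq\alpha\eps/4$, $K\coloneqq10+1/\gamma$ and $m\coloneqq\lfloor\alpha\eps pn^2/32\rfloor$.
Since $K=O(1/\eps)$, the inequality
\begin{equation}\label{eq:m}
\eps m/4\geq Kn\log(pn)+2n
\end{equation}
holds once $pn/\log(pn)$ exceeds a large absolute constant times $\eps^{-3}$.
We choose $L$ large enough to ensure this, and also that $pn\geq16/\eps$.
In particular, $Kn\leq m$.

Let $\mathcal{R}$ be the set of expanders with at most $Kn$ edges.
For $R\in\mathcal{R}$, let $\mathcal{E}_R$ be the event that some $G'\subseteq G$ with $\delta(G')\geq(1/2+\eps)pn$ satisfies $R\subseteq G'\subseteq C(R)$.
By \eqref{eq:spread}, the conclusion of Lemma~\ref{lem:expander} holds a.a.s.
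If it holds and some $G'\subseteq G$ with $\delta(G')\geq(1/2+\eps)pn$ is not Hamiltonian, then Lemma~\ref{lem:greedy}, applied to an expander $R_0\subseteq G'$ with $e(R_0)\leq8n$, shows that some $\mathcal{E}_R$ occurs.
So it suffices to prove that $\sum_{R\in\mathcal{R}}\mathbb{P}[\mathcal{E}_R]=o(1)$.

Fix $R\in\mathcal{R}$, and let $A$ be the set of vertices of degree at most $(1+\eps)n/2$ in $C(R)$.
By Lemma~\ref{lem:low} we have $|A|\geq\alpha n/2$, and so $4m\leq\eps pn|A|/4$.
Let $Z$ be the set of ordered pairs $(a,b)$ with $a\in A$ and $ab\in E(C(R))$.
Then $|Z|\leq(1/2+\eps/2)n|A|$, and $Z$ does not depend on $G$.
Consider the sequences $((a_i,b_i))_{i\in[m]}\in Z^m$ for which the unordered pairs $a_ib_i$ are distinct and do not lie in $E(R)$.
Let $Y$ be the number of these for which $R+a_1b_1+\dots+a_mb_m\subseteq G$.
Since $e(R)+m\leq2m\leq\eps pn^2$, it follows from \eqref{eq:spread} that
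\[\mathbb{E}[Y]\leq|Z|^mp^{e(R)+m}\leq p^{e(R)}\big((1/2+\eps/2)pn|A|\big)^m.\]

If $\mathcal{E}_R$ occurs, then $R\subseteq G$ and at least $(1/2+\eps)pn|A|$ pairs $(a,b)\in Z$ satisfy $ab\in E(G)$.
Choose $m$ of these one at a time.
At each step, the edges of $R$ and the edges already chosen rule out at most $2(e(R)+m)\leq4m$ pairs.
Thus $\mathcal{E}_R$ implies that
\[Y\geq\big((1/2+3\eps/4)pn|A|\big)^m.\]
By Markov's inequality,
\[\mathbb{P}[\mathcal{E}_R]\leq p^{e(R)}\Big(\frac{2+2\eps}{2+3\eps}\Big)^m\leq p^{e(R)}\ee^{-\eps m/4}.\]
There are at most $n^{2j}/j!$ graphs with $j$ edges.
Therefore, by \eqref{eq:m},
\[\sum_{R\in\mathcal{R}}\mathbb{P}[\mathcal{E}_R]\leq\ee^{-\eps m/4}\sum_{0\leq j\leq Kn}(pn)^j\frac{n^j}{j!}\leq\ee^{-\eps m/4}(pn)^{Kn}\ee^n\leq\ee^{-n}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\leq1/4$.
Let $D\coloneqq L(4/\eps)^3\log(4/\eps)$ and suppose that $D<d\leq\eps n/12$; for large $n$, this includes all $D<d\leq\log^2n$.
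Let $p\coloneqq d/((1-\eps)n)$.
Then $pn>D$ and $(\eps/4)pn^2\leq\eps dn/3$.
So, by Lemma~\ref{lem:switch}, Theorem~\ref{thm:general} applies to $G_{n,d}$ with $\eps/4$ in place of $\eps$.
Every $H\subseteq G_{n,d}$ with $\Delta(H)\leq(1/2-\eps)d$ satisfies
\[\delta(G_{n,d}\setminus H)\geq(1/2+\eps)d=(1/2+\eps)(1-\eps)pn\geq(1/2+\eps/4)pn.\]
Hence, a.a.s.\ $G_{n,d}\setminus H$ is Hamiltonian for all such $H$.
\end{proof}

\end{document}
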